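# A short proof that the gravito-inertial spectrum is an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colin de Verdière and Vidal proved that the Poincaré operator of a rotating, uniformly stratified fluid in a smooth bounded container has spectrum $[-\omega_+,\omega_+]$. This includes the low frequencies at which no plane wave exists, which they reach by reducing the problem to a pseudodifferential equation on the boundary. We give an elementary proof with explicit approximate eigenvectors. It also works for $C^1$ boundaries. Independently, we give short proofs of their theorems on the Kelvin equation and on ellipsoids.

## 1. The theorem and its background

Let $D\subset\mathbb R^3$ be a nonempty bounded open set with smooth boundary and outward unit normal $\nu$. Fix a buoyancy frequency $N>0$ and a rotation vector $\Omega\in\mathbb R^3$, and put $b=2\Omega$. Dot and cross products on $\mathbb C^3$ are **bilinear**, and $\|\cdot\|$ is the $L^2(D)$ norm.

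Let $H$ be the orthogonal complement of $\nabla H^1(D)$ in $L^2(D;\mathbb C^3)$, and let $\Pi$ be the orthogonal projection onto $H$. By the divergence theorem, $H$ contains every divergence-free field that is smooth on $\overline D$ and tangent to $\partial D$.

For a velocity $u$ and a rescaled density $r$, set
$$
A(u,r)=(b\times u+Nr\,e_3,\ -Nu_3),\qquad \Pi_0(u,r)=(\Pi u,r).
$$
The *Poincaré operator* on $L^2(D;\mathbb C^4)$ is
$$
\mathcal P=i\,\Pi_0A\,\Pi_0 .
$$
The $4\times4$ matrix $iA$ is Hermitian, with characteristic polynomial
$$
\delta(\omega)=\omega^4-(N^2+|b|^2)\,\omega^2+N^2b_3^2. \tag{1}
$$
Denote its roots by $\pm\omega_-$ and $\pm\omega_+$, where $0\le\omega_-\le\omega_+$.

**Theorem 1** (Colin de Verdière–Vidal [1, Theorem 2.2]). *The operator $\mathcal P$ is bounded and self-adjoint, and $\sigma(\mathcal P)=[-\omega_+,\omega_+]$.*

### Previous work

The unstratified problem goes back to Poincaré, and its spectrum was studied by Ralston [2]. With stratification, plane waves of nonzero frequency exist only for $\omega_-\le|\omega|\le\omega_+$. The difficulty in Theorem 1 is therefore the gap $0<|\omega|<\omega_-$. Modes in this gap were studied in special containers by Friedlander and Siegmann [3], and in ellipsoids by Vidal and Colin de Verdière [4].

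The only proof of Theorem 1 that I know is the one in [1]. It treats the plane-wave range by the spectral theory of pseudodifferential operators of order zero. In the gap it takes four steps:

1. Eliminate the velocity and density to obtain a boundary value problem for the pressure.
2. Reduce this to a boundary equation using a Dirichlet-to-Neumann operator.
3. Compute the principal symbol and show that it is not elliptic where the wall is vertical.
4. Convert approximate solutions on the boundary into approximate eigenvectors of $\mathcal P$, using trace and extension estimates in fractional Sobolev spaces.

Later work of de Hoop, Holman and Iantchenko [5] determines the essential spectrum of a related compressible model. It uses microlocal analysis and the Lopatinskii conditions.

### What is new

The proof below needs none of these four steps and no pseudodifferential operators. Every frequency in the interval has an exact exponential solution in $\mathbb R^3$, and one lemma turns it into approximate eigenvectors in $D$.

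The key is formula (4), which makes a growing exponential exactly divergence-free and exactly tangent to the curved wall. The exponential concentrates by itself at the points where this modification is negligible. Thus the boundary requires no cutoff, change of coordinates or correction term.

The exponential solutions themselves are classical. They are the usual plane waves and the waves trapped along a flat wall studied by Rhines [6]. Localizing a plane wave through its vector potential is also standard. The contribution here is the direct passage from the trapped waves to an arbitrary container.

Section 2 contains the whole proof of Theorem 1. Section 3 extends it to $C^1$ boundaries. Section 4 reproves the other two theorems in the body of [1].

## 2. Proof of Theorem 1

**Lemma.** *Let $\omega\in\mathbb R$. Suppose there are nonzero vectors $V=(v,r)\in\mathbb C^3\times\mathbb C$ and $\zeta=\alpha+i\beta$, with $\alpha,\beta\in\mathbb R^3$, such that*
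$$
(A+i\omega)V\in\mathbb C\,(\zeta,0),\qquad v\cdot\alpha=v\cdot\beta=0. \tag{2}
$$
*Then $\omega\in\sigma(\mathcal P)$.*

*Proof.* Multiplying $\zeta$ by a nonzero complex number preserves (2). So we may assume that either $\alpha=0$ and $|\beta|=1$, or $\alpha$ and $\beta$ are linearly independent. For $t>0$ put
$$
E_t(x)=e^{t\zeta\cdot x}\big/\|e^{t\zeta\cdot x}\|.
$$
Since $E_t\zeta=t^{-1}\nabla E_t$ is a gradient, (2) gives $\Pi_0(iA-\omega)(E_tV)=0$.

It suffices to find, for each $\varepsilon>0$, a number $t>0$ and a field
$$
u\in H\quad\text{with}\quad\|u-E_tv\|\le\varepsilon. \tag{3}
$$
Indeed, $U=(u,E_tr)$ then satisfies $\Pi_0U=U$ and $\|U\|\ge|V|-\varepsilon$, while
$$
\|(\mathcal P-\omega)U\|=\|\Pi_0(iA-\omega)(U-E_tV)\|\le(\omega_++|\omega|)\,\varepsilon .
$$
Hence $\mathcal P-\omega$ has no bounded inverse.

*Case 1: $\alpha=0$ and $|\beta|=1$.* Put $a=\zeta\times v$. Then $\zeta\times a=v$, because $\zeta\cdot v=0$ and $\zeta\cdot\zeta=-1$. For $\chi\in C_c^\infty(D)$, the field
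$$
u=t^{-1}\operatorname{curl}(\chi E_t\,a)=E_t\,(\chi v+t^{-1}\nabla\chi\times a)
$$
belongs to $H$. Here $|E_t|=|D|^{-1/2}$ is constant. So (3) holds if we first take $\chi$ close to $1$ in $L^2(D)$ and then take $t$ large.

*Case 2: $\alpha$ and $\beta$ are independent.* Put $n=\alpha/|\alpha|$. Both $v$ and the nonzero vector $\zeta\times n$ are complex multiples of $\alpha\times\beta$. Thus $v=\kappa\,\zeta\times n$ for some $\kappa\in\mathbb C$.

Choose $d\in C^\infty(\overline D)$ with $d=0$ and $\nabla d=\nu$ on $\partial D$, for example a function equal to the signed distance near $\partial D$. Define
$$
u=\kappa E_t\,\zeta\times\nabla d=\frac{\kappa}{t}\,\nabla E_t\times\nabla d. \tag{4}
$$
A cross product of two gradients is divergence-free, and $u\cdot\nabla d=0$. Therefore $u\in H$. Moreover,
$$
u-E_tv=E_th,\qquad\text{where } h=\kappa\,\zeta\times(\nabla d-n).
$$

Let $m$ be the maximum of $\alpha\cdot x$ on $\overline D$. Every point where it is attained is a boundary point with outward normal $n$, so $h$ vanishes there. By compactness, there is $\eta>0$ such that $|h|\le\varepsilon/2$ wherever $\alpha\cdot x\ge m-2\eta$. On the rest of $D$,
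$$
|E_t(x)|^2=\frac{e^{2t\alpha\cdot x}}{\int_De^{2t\alpha\cdot y}\,dy}\le\frac{e^{-2t\eta}}{|\{y\in D:\alpha\cdot y>m-\eta\}|}.
$$
The set in the last denominator is open and nonempty, so this bound tends to $0$ as $t\to\infty$. Since $h$ is bounded and $\|E_t\|=1$, we get $\|E_th\|\le\varepsilon$ for large $t$. ∎

*Proof of Theorem 1.* The matrix $iA$ is Hermitian with norm $\omega_+$, and $\Pi_0$ is an orthogonal projection. Thus $\mathcal P$ is bounded and self-adjoint, with spectrum in $[-\omega_+,\omega_+]$. It remains to solve (2) for each $\omega$ in this interval.

**Frequencies $|\omega|<N$.** Choose a real unit vector $v$ with $Nv_3=\omega$, and put $V=(v,-i)$. Then
$$
(A+i\omega)V=(\zeta,0),\qquad\text{where }\ \zeta=b\times v+i(\omega v-Ne_3).
$$
The real and imaginary parts of $\zeta$ are both orthogonal to $v$. The imaginary part is nonzero because $|\omega|<N$. So (2) holds.

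**Frequencies $N\le|\omega|\le\omega_+$.** Complete a real unit vector $\xi$ to a right-handed orthonormal basis $p,q,\xi$. The compression of $A$ to the orthogonal complement of $(\xi,0)$ has, in the basis $(p,0),(q,0),(0,1)$, the matrix
$$
\begin{pmatrix}0&-b\cdot\xi&Np_3\\ b\cdot\xi&0&Nq_3\\-Np_3&-Nq_3&0\end{pmatrix}.
$$
Its eigenvalues are $0$ and $\pm i\sqrt{\xi\cdot Q\xi}$, where the symmetric matrix $Q$ is defined by
$$
\xi\cdot Q\xi=(b\cdot\xi)^2+N^2(\xi_1^2+\xi_2^2). \tag{5}
$$
Choose the horizontal axes so that $b_2=0$. Then $Qe_2=N^2e_2$, and the remaining $2\times2$ block of $Q$ has trace $N^2+|b|^2$ and determinant $N^2b_3^2$. By (1), the eigenvalues of $Q$ are $N^2$, $\omega_-^2$ and $\omega_+^2$.

By continuity, some unit vector $\xi$ therefore satisfies $\xi\cdot Q\xi=\omega^2$. Let $V=(v,r)$ be an eigenvector of the compression with eigenvalue $-i\omega$. Then $v\cdot\xi=0$ and $(A+i\omega)V\in\mathbb C\,(\xi,0)$. This is (2) with $\zeta=i\xi$. ∎

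## 3. Less regular boundaries

**Corollary.** *Theorem 1 holds when $\partial D$ is only $C^1$. The interval $[-\omega_+,\omega_+]$ is the essential spectrum both of $\mathcal P$ and of its restriction to $H\oplus L^2(D)$.*

*Proof.* Only Case 2 of the Lemma used the boundary. Let $M\subset\partial D$ be the compact set where $\alpha\cdot x=m$. Take orthonormal coordinates $y$ with $y_3=n\cdot x$. Cover $M$ by finitely many open sets in which $D$ is given by $y_3<f_j(y_1,y_2)$, with $f_j\in C^1$. At points of $M$ the function $f_j$ has a maximum, so $\nabla f_j=0$ there.

Choose smooth cutoffs $\chi_j$ supported in these sets, with $\sum\chi_j=1$ on $M$, and put
$$
d=\sum_j\chi_j\,(y_3-f_j).
$$
Then $d\in C^1(\overline D)$ vanishes on $\partial D$, and $\nabla d=n$ on $M$. In particular, $d$ is an $H^1$ limit of functions $d_k\in C_c^\infty(D)$. The fields $\nabla E_t\times\nabla d_k$ belong to $H$, so the field (4) does too. The estimate for $E_th$ is unchanged.

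All our approximate eigenvectors lie in $H\oplus L^2(D)$, so the restriction has the same spectrum. The interval has no isolated points, so all of it is essential spectrum. ∎

## 4. The Kelvin equation and ellipsoids

We return to smooth boundaries. The equations for a wave with pressure $\phi$ are
$$
(A+i\omega)(u,r)=(-\nabla\phi,0),\qquad\operatorname{div}u=0,\qquad u\cdot\nu|_{\partial D}=0. \tag{6}
$$

### 4.1. The Kelvin equation

Complex conjugation exchanges $\omega$ and $-\omega$, so take $0<\omega<\omega_-$. With $Q$ as in (5), put
$$
\Sigma=\omega(Q-\omega^2I),\qquad c=N^2b_3e_3-\omega^2b .
$$
Since $\delta(N)\le0$, we have $\omega_-\le N$. Hence $\omega_-^2$ is the least eigenvalue of $Q$, and $\Sigma$ is positive definite.

Let $g=\Sigma^{-1}$ be the associated constant metric and $dS_g$ its area element on $\partial D$. The Dirichlet-to-Neumann operator $\Lambda$ sends a function on $\partial D$ to the outward $g$-normal derivative of its $g$-harmonic extension. As in [1], we use the standard fact that $\Lambda$ is a first-order pseudodifferential operator, self-adjoint on $L^2(dS_g)$, with principal symbol $|\xi|_g$ on $T^*\partial D$ [7, Chapter 7].

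**Theorem 2** ([1, Theorem 3.1]). *The pressure equation is the elliptic equation $\operatorname{div}(\Sigma\nabla\phi)=0$. Its boundary condition is $K(\phi|_{\partial D})=0$, where*
$$
K=\Lambda+iW,\qquad W=\frac{\nu\times c}{\sqrt{\nu\cdot\Sigma\nu}}.
$$
*The real tangent field $W$ is divergence-free for $dS_g$. The operator $K$ is self-adjoint of order one, with principal symbol $|\xi|_g-\xi(W)$. It is elliptic at $x$ if and only if $|W(x)|_g<1$.*

*Proof.* Write $[w]$ for the matrix of $y\mapsto w\times y$. Eliminating $r$ from (6) gives
$$
(S-i[b])\,u=i\nabla\phi,\qquad S=\operatorname{diag}(\omega,\ \omega,\ \omega-N^2/\omega).
$$
For symmetric $S$ we have $[Sw]S=(\operatorname{adj}S)[w]$ and $[Sw][w]=ww^TS-(w\cdot Sw)I$. Hence
$$
(\operatorname{adj}S+ww^T-[Sw])(S+[w])=(\det S+w\cdot Sw)\,I.
$$
For $w=-ib$, the first factor is $-(\Sigma+i[c])/\omega$ and the scalar on the right is $\delta(\omega)/\omega\ne0$. Thus
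$$
i\,\delta(\omega)\,u=\Sigma\nabla\phi+i\,c\times\nabla\phi. \tag{7}
$$
The last term is divergence-free, which gives the pressure equation.

Put $s=\sqrt{\nu\cdot\Sigma\nu}$. The outward $g$-unit normal is $\Sigma\nu/s$. So the dot product of (7) with $\nu/s$ shows that $u\cdot\nu=0$ is equivalent to $K(\phi|_{\partial D})=0$.

Contracting the $g$-volume form with this normal gives $dS_g=(\det\Sigma)^{-1/2}s\,dS$. For every $\psi\in C^\infty(\overline D)$,
$$
(\det\Sigma)^{1/2}\int_{\partial D}W\psi\,dS_g=\int_{\partial D}\nu\cdot(c\times\nabla\psi)\,dS=\int_D\operatorname{div}(c\times\nabla\psi)\,dx=0.
$$
So $W$ is divergence-free, and $iW$ and $K$ are symmetric. Like every symmetric first-order pseudodifferential operator on a closed manifold, $K$ has self-adjoint closure.

The symbol of $iW$ is $-\xi(W)$. On the unit circle in $T_x^*\partial D$, the principal symbol of $K$ therefore has range $[1-|W(x)|_g,\,1+|W(x)|_g]$. This gives the ellipticity criterion. ∎

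### 4.2. Ellipsoids

Let $D=L(B)$, where $B$ is the unit ball and $L$ is linear and invertible. Let $\mathrm{Pol}_\ell$ be the polynomials of degree at most $\ell$, with $\mathrm{Pol}_{-1}=\{0\}$. Let $\mathcal O_\ell$ be the orthogonal complement of $\mathrm{Pol}_{\ell-1}$ in $\mathrm{Pol}_\ell$ for the $L^2(D)$ inner product. Then $L^2(D)=\bigoplus_\ell\mathcal O_\ell$.

**Theorem 3** ([4] and [1, Theorem 7.3]). *The operators $\Pi_0$ and $\mathcal P$ preserve each $\mathcal O_\ell^4$. Hence $H\oplus L^2(D)$ has an orthonormal basis of eigenvectors, each lying in some $\mathcal O_\ell^4$. If $\phi$ is the pressure of any eigenvector in $(H\oplus L^2(D))\cap\mathcal O_\ell^4$, then $(\phi\circ L)|_{S^2}$ is, up to an additive constant, a spherical harmonic of degree $\ell+1$ (possibly zero).*

As in the proof in [1], eigenvectors are taken one degree at a time. A general eigenvector is an orthogonal sum of such eigenvectors.

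*Proof.* For the invariance we repeat the argument of [8, §2.2]; see also [9]. Given $w\in\mathrm{Pol}_\ell^3$, write $w=u+\nabla\psi_0$ with $\psi_0\in\mathrm{Pol}_{\ell+1}$ and $u\perp\nabla\mathrm{Pol}_{\ell+1}$. Then
$$
\int_D\overline\psi\,\operatorname{div}u\,dx=\int_{\partial D}\overline\psi\,u\cdot\nu\,dS\qquad\text{for all }\psi\in\mathrm{Pol}_{\ell+1}.
$$
Put $F=|L^{-1}x|^2-1$. The choice $\psi=F\operatorname{div}u$ gives $\operatorname{div}u=0$. The choice $\psi=u\cdot\nabla F$ then gives $u\cdot\nu=0$. So $\Pi w=u\in\mathrm{Pol}_\ell^3$. Thus $\Pi_0$ and $\mathcal P$ preserve every $\mathrm{Pol}_\ell^4$. Being self-adjoint, they preserve every $\mathcal O_\ell^4$.

For the pressure, one use of Green's formula replaces the Legendre-operator commutators of [1]. By (6), $\nabla\phi\in\mathcal O_\ell^3$. So $\Phi=\phi\circ L$ has degree at most $\ell+1$, and its partial derivatives are orthogonal to $\mathrm{Pol}_{\ell-1}$ on $B$. If $Y$ is a homogeneous harmonic polynomial of degree $k$, with $1\le k\le\ell$, then
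$$
0=\int_B\nabla\Phi\cdot\nabla\overline Y\,dx=k\int_{S^2}\Phi\,\overline Y\,dS.
$$
Hence only the degrees $0$ and $\ell+1$ occur in the spherical harmonic expansion of $\Phi|_{S^2}$. ∎

## References

1. Y. Colin de Verdière and J. Vidal, *On gravito-inertial surface waves*, arXiv:2402.12992.
2. J. V. Ralston, *On stationary modes in inviscid rotating fluids*, J. Math. Anal. Appl. 44 (1973), 366–383.
3. S. Friedlander and W. L. Siegmann, *Internal waves in a contained rotating stratified fluid*, J. Fluid Mech. 114 (1982), 123–156.
4. J. Vidal and Y. Colin de Verdière, *Inertia-gravity waves in geophysical vortices*, arXiv:2402.10749.
5. M. V. de Hoop, S. Holman and A. Iantchenko, *Characterization of the spectra of rotating truncated gas planets and inertia-gravity modes*, arXiv:2503.05428.
6. P. Rhines, *Edge-, bottom-, and Rossby waves in a rotating stratified fluid*, Geophys. Fluid Dyn. 1 (1970), 273–302.
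7. M. E. Taylor, *Partial Differential Equations II*, Springer.
8. Y. Colin de Verdière and J. Vidal, *The spectrum of the Poincaré operator in an ellipsoid*, arXiv:2305.01369.
9. G. Backus and M. Rieutord, *Completeness of inertial modes of an incompressible inviscid fluid in a corotating ellipsoid*, Phys. Rev. E 95 (2017), 053116.
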